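\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\cor}{\mathbf{k}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\shc}{\mathcal{C}}
\newcommand{\sht}{\mathcal{T}}
\newcommand{\tC}{\widetilde{\mathscr{C}}}
\newcommand{\Qt}{\mathscr{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
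\newcommand{\Red}{\operatorname{Red}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\Runi}{\mathrm{R}^{\mathrm{uni}}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\title{Rigid envelopes, quasi-rigid categories and quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara, Kim, Oh and Park conjectured that every quasi-rigid monoidal category of finite length embeds into a rigid one. We disprove this conjecture, both for targets of finite length and for embeddings which preserve simple objects. We prove it, over a suitable extension of the base field and with no finiteness condition on the target, for quiver Hecke algebras of every symmetrizable type. Finally we show that the $q$-boson relations, which the Hernandez--Leclerc categories categorify in type ADE, can be realized by R-matrices in a rigid abelian category if and only if the Cartan matrix is of finite type.
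\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Rigidity} is the main structural difference between modules over quantum affine algebras and modules over quiver Hecke algebras. The former have duals and the latter do not. The theorem on simple heads of tensor products nevertheless holds in both settings (\cite{KKKO15}), since its proof needs only one consequence of rigidity, a property of subobjects of triple tensor products. In \cite{Aff}, Kashiwara, Kim, Oh and Park called this property \emph{quasi-rigidity} and based a general theory of R-matrices on it. They conjectured that it always has the same origin: a quasi-rigid category satisfying the finiteness conditions \eqref{cond} should embed into a rigid monoidal category (\cite[Conjecture 6.18]{Aff}). We take the target to be abelian, as it is in \cite{Aff}. Otherwise duals can be adjoined formally to any monoidal category (\cite{Dp}).

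The example behind the conjecture is the category $R\gmod$ of finite-dimensional graded modules over a quiver Hecke algebra $R$. It has rigid localizations $\tC_w$ indexed by the Weyl group (\cite{Loc1,Loc2}). In finite type, $R\gmod$ is a full subcategory of $\tC_{w_0}$ (\cite[Theorem 8.3]{Aff}). In infinite type, each of these localizations annihilates some simple modules.

In type ADE there is a second embedding, into the Hernandez--Leclerc category of a quantum affine algebra (\cite{Fu,Na}). The images $K_i$ of the one-dimensional $R(\al_i)$-modules form a \emph{strong duality datum} (\cite{PBW}). In particular
\begin{equation}\label{eq:boson}
\de(K_i,\D K_j)=\delta_{ij}\,(\al_i,\al_i)/2,
\end{equation}
where $\D$ is the right dual and $\de$ measures the poles of R-matrices. This is the categorical form of the $q$-boson relations in the quantum Grothendieck ring (\cite{HL}). These relations make sense for any symmetrizable Cartan matrix, and they lead to the \emph{bosonic extension} (\cite{Bos}). The reflection functors of \cite{Aff} have also been extended to every symmetrizable type (\cite{Refl,Mu}). One may therefore hope for an analogue of the Hernandez--Leclerc category in every type.

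By a \emph{tensor category} we mean a linear abelian rigid monoidal category whose unit object is simple, with no finiteness condition. We prove three results.
\begin{enumerate}[(i)]
\item The conjecture is false (Theorem \ref{th:A}). There is a semisimple quasi-rigid category which has no faithful monoidal functor to a tensor category of finite length. There is another one which has no fully faithful monoidal functor preserving simple objects to any abelian rigid category.
\item For every quiver Hecke algebra, $R\gmod$ becomes, after an extension of the base field, a full monoidal subcategory of a tensor category, stable by taking subquotients (Theorem \ref{th:B}). No extension is needed over $\mathbb{C}$ or over a finite field.
\item A duality datum satisfying \eqref{eq:boson} exists in some tensor category if and only if its Cartan matrix is of finite type (Theorem \ref{th:C}). In particular, the hoped-for analogue of the Hernandez--Leclerc category does not exist in any infinite type.
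\end{enumerate}
Two questions are not settled here. We do not know whether the target in (ii) can be chosen of finite length. We also do not know whether every quasi-rigid category embeds if the target may have infinite length and, at the same time, simple objects may become reducible.

We now describe the methods.

\medskip\noindent
{\bf Counterexamples.}
A rewriting system without overlaps defines a semisimple monoidal category, and its quasi-rigidity is the linear independence of certain explicit matrices. The first example is given by the rules $a\otimes c\simeq a$ and $b\otimes c\simeq b\oplus b$. The second is given by the rule $x\otimes y\simeq\one\oplus z$.

\medskip\noindent
{\bf Embedding of $R\gmod$.}
We extend the argument of \cite[Proposition 8.1]{Aff} to R-matrices which are not invertible. It shows that localization creates no new subobjects in any $R$-module. We then let $w$ tend to infinity along an ultrafilter. Ultraproducts of tensor categories were used in a similar way by Deligne (\cite{De}).

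\medskip\noindent
{\bf Finite type.}
Condition \eqref{eq:boson} produces natural morphisms $\sigma\colon\D Y\otimes X\to X\otimes\D Y$ which annihilate coevaluations. Any homomorphism $Y\circ X\to X\circ Y$ whose leading term is the full crossing gives a left inverse of $\sigma$. This principle shows that the duality functor annihilates no simple module. It also shows that the functor annihilates every cuspidal module of imaginary weight. Hence there are no imaginary roots. The relations which we derive for $\sigma$ are modelled on those for sideways crossings in \cite{Ro,Kh}.

\medskip
Section \ref{sec:prelim} collects the background. The counterexamples are constructed in Section \ref{sec:counter}, the embedding of $R\gmod$ in Section \ref{sec:emb}, and the characterization of finite type is proved in Section \ref{sec:finite}. These three sections are independent of one another.

\begin{convention}\hfill
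\begin{enumerate}[(i)]
\item $\cor$ is an arbitrary field. Categories and functors are $\cor$-linear.
\item We neglect grading shifts except where they are displayed. A functor from a graded category either commutes with the shift $q$ or forgets it.
\item Identity morphisms inside tensor products are written $1$.
\end{enumerate}
\end{convention}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}
In a rigid monoidal category we write
$\ev_X\colon X\otimes\D X\to\one$ and $\coev_X\colon\one\to\D X\otimes X$.
If the category is abelian, then $\otimes$ is bi-exact, and $\one$ is simple if and only if $\End(\one)$ is a field (see \cite[\S\,1.1]{CEOP}). In a tensor category, $\ev_X$ is an epimorphism and $\coev_X$ is a monomorphism for any $X\not\simeq0$. Hence a tensor product of non-zero objects is non-zero.

We call an abelian category \emph{Hopfian} if every epimorphism $X\to X$ is an isomorphism. This holds if all objects have finite length, or if all spaces of morphisms are finite-dimensional.

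The \emph{mate} of $f\colon Y\otimes X\to X'\otimes Y'$ is
\[
f^\flat=(1\otimes1\otimes\ev_{Y'})(1\otimes f\otimes1)(\coev_Y\otimes1\otimes1)
\colon X\otimes\D Y'\longrightarrow\D Y\otimes X'.
\]

\subsection{Quasi-rigid categories}
The standing conditions of \cite[(5.1)]{Aff} on a monoidal category are as follows:
\begin{equation}\label{cond}
\parbox{0.85\textwidth}{it is abelian and graded, every object has finite length, every simple object is absolutely simple, $\one$ is simple, and $\otimes$ is bi-exact and commutes with $q$.}
\end{equation}
An abelian monoidal category with bi-exact tensor product is \emph{quasi-rigid} if the following hold for all objects $L,M,N$ (\cite[Definition 6.15]{Aff}).
\begin{enumerate}[(Q1)]
\item If $X\subset L\otimes M$ and $Y\subset M\otimes N$ satisfy $X\otimes N\subset L\otimes Y$, then some $K\subset M$ satisfies $X\subset L\otimes K$ and $K\otimes N\subset Y$.
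\item If $X\subset M\otimes N$ and $Y\subset L\otimes M$ satisfy $L\otimes X\subset Y\otimes N$, then some $K\subset M$ satisfies $X\subset K\otimes N$ and $L\otimes K\subset Y$.
\end{enumerate}

\subsection{Quiver Hecke algebras}
We use the notation of \cite[\S\,7]{Aff}. Thus $R(\beta)$ is the quiver Hecke algebra associated with a symmetrizable Cartan matrix on a finite set $I$ and with arbitrary parameters $Q_{i,j}$. It has generators $e(\nu)$, $x_k$, $\tau_k$. The category $R\gmod$ with the convolution product $\circ$ is quasi-rigid (\cite[Lemma 3.1]{KKKO15}). Set
\[
\hL_i=R(\al_i)=\cor[x_1],\qquad L_{i,n}=\hL_i/x_1^n\hL_i,\qquad L(i)=L_{i,1}.
\]
For an $R(\beta)$-module $M$, set
\[
\W(M)=\{\gamma\mid e(\gamma,\beta-\gamma)M\ne0\},\qquad \W^*(M)=\beta-\W(M).
\]

Let $M$ be simple and $a=\eps_i(M)$. By \cite[\S\,3.2]{KL} and duality,
\begin{equation}\label{eq:crystal}
\parbox{0.85\textwidth}{$e(a\al_i,\beta-a\al_i)M\simeq L(i)^{\circ a}\boxtimes M_0$ is simple and $\eps_i(M_0)=0$. The module $M$ is the head of $L(i)^{\circ a}\circ M_0$ and the socle of $M_0\circ L(i)^{\circ a}$, and it occurs exactly once in each of them.}
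\end{equation}

We recall the Mackey filtration (\cite[\S\,2.6]{KL}). Let $X$ be an $R(\beta)$-module and $Y$ an $R(\gamma)$-module. Then
\begin{equation}\label{eq:mackey}
e(\gamma,\beta)(X\circ Y)=\sum_{k\ge0}\bigl(R(\gamma)\otimes R(\beta)\bigr)e(\gamma,\beta)\,\tau_{d_k}(X\boxtimes Y).
\end{equation}
Here the permutation $d_k$ fixes the first $k$ and the last $k$ strands, and it interchanges the remaining strands of $X$ with the remaining strands of $Y$. The partial sums over $k\ge k_0$ form a filtration. Its $k$-th layer vanishes unless $\W(X)\cap\W^*(Y)$ contains an element of height $k$. Its top layer is $q^{-(\beta,\gamma)}Y\boxtimes X$.

\begin{df}
A homomorphism $f\colon Y\circ X\to X\circ Y$ is a \emph{full crossing} if, for all $u\in X$ and $v\in Y$, we have $f(v\boxtimes u)\equiv\tau_{d_0}(u\boxtimes v)$ modulo the terms $k\ge1$ of \eqref{eq:mackey}.
\end{df}

By adjunction, a full crossing is the same as a splitting of the top layer.

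The universal R-matrix $\Runi_{Y,X}\colon Y\circ X\to X\circ Y$ of \cite{KKK} is natural and multiplicative in both variables. Let $\tau\colon\hL_j\circ\hL_i\to\hL_i\circ\hL_j$ be the right multiplication by $\tau_1$, and let $z_1,z_2$ be the endomorphisms induced by $x_1$ on the two factors. Then
\begin{equation}\label{eq:Runi}
\Runi_{\hL_j,\hL_i}=\tau\quad(i\ne j),\qquad
\Runi_{\hL_i,\hL_i}=\id+(z_1-z_2)\tau .
\end{equation}

\section{Quasi-rigid categories without rigid envelopes}\label{sec:counter}

\subsection{A criterion for quasi-rigidity}

\begin{lem}\label{lem:crit}
Let $\shc$ be a semisimple monoidal category whose simple objects are absolutely simple. Assume that for all simple objects $l,n,A,B$ the map
\begin{align*}
\bigoplus_{m\ \mathrm{simple}}\Hom(A,l\otimes m)\otimes\Hom(m\otimes n,B)&\longrightarrow\Hom(A\otimes n,l\otimes B),\\
f\otimes g&\longmapsto(1\otimes g)(f\otimes1)
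\end{align*}
is injective. Then $\shc$ satisfies {\rm(Q1)}.
\end{lem}

\begin{proof}
By additivity the map is injective for arbitrary objects $l,n,A,B$. Let $X$ and $Y$ be as in (Q1). Choose $K\subset M$ minimal such that $X\subset L\otimes K$, and write $K=\bigoplus_sm_s$ with $m_s$ simple. Let $f_s\colon X\to L\otimes m_s$ be the components of the inclusion. By minimality, the $f_s$ which belong to one isomorphism class of $m_s$ are linearly independent.

Let $g_s\colon m_s\otimes N\to(M\otimes N)/Y$ be the induced morphisms. The inclusion $X\otimes N\subset L\otimes Y$ says that $\sum_s(1\otimes g_s)(f_s\otimes1)=0$. Hence $\sum_sf_s\otimes g_s=0$. Thus every $g_s$ vanishes, which means that $K\otimes N\subset Y$.
\end{proof}

\subsection{Categories defined by rewriting}
Fix an alphabet and a set of rules $uv\mapsto w_1\oplus\cdots\oplus w_r$, at most one for each pair of letters $(u,v)$, where each $w_k$ is a letter or the empty word $\one$. We assume that no letter occurs both as $u$ in a rule and as $v$ in a rule.

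A \emph{step} chooses an index $k$ and replaces a subword $uv$ by $w_k$. A word is \emph{normal} if no step applies to it. Let $\Red(w)$ be the set of sequences of steps from $w$ to a normal word, modulo the interchange of consecutive steps whose subwords are both present before either step is made. It is a finite set. We denote by $\bar\al$ the normal word reached by $\al\in\Red(w)$.

Suppose that $w$ contains the left side $uv$ of a rule. By our assumption, no other step can involve either of these two letters. Hence any sequence as above contains exactly one step applied to this subword, and this step can be moved to the beginning. By induction, concatenation of sequences gives bijections
\begin{equation}\label{eq:red}
\bigsqcup_{\al\in\Red(w)}\Red(w'\bar\al w'')\xrightarrow{\ \sim\ }\Red(w'ww'').
\end{equation}

Let $\shc$ be the semisimple graded category whose simple objects are the shifts of the normal words. For normal words $l,m$, set $l\otimes m=\bigoplus_{\al\in\Red(lm)}\bar\al$. By \eqref{eq:red}, the summands of any bracketing of a product of normal words are indexed by the set $\Red$ of their concatenation. This defines associativity constraints which satisfy the pentagon axiom. The category $\shc$ satisfies \eqref{cond}.

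Let $\iota_\al$ and $p_\al$ be the inclusion and the projection of the summand $\al$. Fix normal words $l,n,A,B$. For a normal word $m$ and $\al\in\Red(lm)$, $\beta\in\Red(mn)$ with $\bar\al=A$ and $\bar\beta=B$, set
\[
\theta(m,\al,\beta)=(1\otimes p_\beta)(\iota_\al\otimes1)\colon A\otimes n\longrightarrow l\otimes B .
\]
If these morphisms are linearly independent for all $l,n,A,B$, then $\shc$ is quasi-rigid. Indeed, (Q1) follows from Lemma \ref{lem:crit}. The associativity constraints are permutation matrices, so that the corresponding morphisms for the reversed tensor product are the transposes of the $\theta(m,\al,\beta)$. This gives (Q2).

\begin{prop}\label{prop:C1}
The category $\shc_1$ defined by the letters $a,b,c$ and the rules
\[ac\mapsto a,\qquad bc\mapsto b\oplus b\]
is quasi-rigid.
\end{prop}

\begin{proof}
The normal words are the $c^kw$ with $w$ a word in $a,b$. If $m=c^kw$ and $n=c^{k'}w'$, then $B=c^kww'$ when $w\ne\one$, and $B=c^{k+k'}w'$ when $w=\one$. Hence $m$ is determined by $n$ and $B$.

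If $m=c^k$, then $mn$ is normal and $\theta(m,\al,\beta)=\iota_\al\otimes1$. These are the inclusions of independent non-zero summands.

Otherwise $\al$ involves only the last letter of $l$ and the initial $c$'s of $m$, while $\beta$ involves only the last letter of $m$ and the initial $c$'s of $n$. Thus $\Red(An)=\Red(mn)$ and $\Red(lB)=\Red(lm)$, and $\theta(m,\al,\beta)$ is the matrix unit from the summand $\beta$ to the summand $\al$.
\end{proof}

\begin{prop}\label{prop:C2}
The category $\shc_2$ defined by the letters $x,y,z$ and the rule
\[xy\mapsto\one\oplus z\]
is quasi-rigid.
\end{prop}

\begin{proof}
For normal words $u$ and $v$, let $h$ be the largest integer such that $u$ ends with $x^h$ and $v$ begins with $y^h$. An element of $\Red(uv)$ replaces the middle subword $x^ky^k$ by a word $\eta$, where either $\eta=z$ and $1\le k\le h$, or $\eta=\one$ and $k=h$. We label it by $(k,\eta)$.

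Let $\al=(k,\eta)$ and $\beta=(k',\eta')$. Write $l=l'x^k$, $m=y^km'x^{k'}$ and $n=y^{k'}n'$. Then
\[A=l'\eta\,m'x^{k'},\qquad B=y^km'\eta'n'.\]
In particular, $m$ is determined by the two labels. The morphism $\theta(m,\al,\beta)$ is a projection onto $l'\eta\otimes m'\otimes\eta'n'$ followed by an inclusion. There are two cases.
\begin{enumerate}[(a)]
\item The word $l'\eta\,m'\eta'n'$ is normal. Then $\theta(m,\al,\beta)$ is the matrix unit from the summand $(k',\eta')$ of $A\otimes n$ to the summand $(k,\eta)$ of $l\otimes B$.
\item It is not normal. Since $A$ and $B$ are normal, we have $m'=\eta=\eta'=\one$, the word $l'$ ends with $x$, and $n'$ begins with $y$. Then $\theta(m,\al,\beta)$ is the sum of the matrix units from $(k'+d,\zeta)$ to $(k+d,\zeta)$ over $(d,\zeta)\in\Red(l'n')$. Here $d\ge1$, and $(1,z)$ occurs. Moreover $k$ determines $k'$, since $A=l'x^{k'}$.
\end{enumerate}
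Suppose that a linear relation involves a triple of type (b), and take such a triple with the smallest $k$. Its morphism has a non-zero entry with target $(k+1,z)$. No triple of type (b) with larger $k$ has such an entry. If a triple of type (a) had one, the letter of $A$ in position $|l|-k$ would be $z$. But this letter is the last letter $x$ of $l'$. This is a contradiction.

Hence a relation involves only triples of type (a), and these give distinct matrix units.
\end{proof}

\subsection{Non-existence of embeddings}

\begin{thm}\label{th:A}
The categories $\shc_1$ and $\shc_2$ are quasi-rigid and satisfy \eqref{cond}.
\begin{enumerate}[\rm(i)]
\item There is no faithful monoidal functor from $\shc_1$ to a Hopfian tensor category. In particular, there is none to a rigid category which satisfies \eqref{cond}.
\item There is no fully faithful monoidal functor from $\shc_2$ to an abelian rigid monoidal category which sends simple objects to simple objects.
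\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Propositions \ref{prop:C1} and \ref{prop:C2}. In each case assume that such a functor exists, and denote images by the same letters.

(i) The objects $a,b,c$ are non-zero. The composition
\[
a\otimes\D a\simeq a\otimes c\otimes\D c\otimes\D a\xrightarrow{\ 1\otimes\ev_c\otimes1\ }a\otimes\D a
\]
is an epimorphism, and hence an isomorphism. Thus $a\otimes\Ker(\ev_c)\otimes\D a\simeq0$, and $\ev_c$ is an isomorphism. It follows that
\[
b\otimes\D b\simeq b\otimes c\otimes\D c\otimes\D b\simeq(b\otimes\D b)^{\oplus4}.
\]
Composing with a projection, we obtain an epimorphic endomorphism of $b\otimes\D b$ with non-zero kernel. This is a contradiction.

(ii) The projection $x\otimes y\to\one$ gives a non-zero morphism $y\to\D x$. It is an isomorphism since both objects are simple. Then $\coev_x$ gives a non-zero morphism $\one\to y\otimes x$. This contradicts fullness, because $yx$ is a non-empty normal word.
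\end{proof}

\begin{remark}
A full monoidal subcategory of an abelian rigid category is quasi-rigid if it is stable by taking direct sums and subquotients (cf.\ \cite[Lemma 6.17]{Aff}). By Theorem \ref{th:A}\,(ii), quasi-rigidity does not characterize such subcategories.
\end{remark}

\section{A rigid envelope of $R\gmod$}\label{sec:emb}

\subsection{Localizations}
Let $w$ be an element of the Weyl group whose reduced expressions involve every $i\in I$. For a dominant weight $\La$, let $C_\La=\mathsf{M}(w\La,\La)$ be the determinantial module. We use the following properties of the localization functor $\Qt_w\colon R\gmod\to\tC_w$. See \cite[\S\,2, \S\,5]{Loc1}, \cite[\S\,3]{Loc2} and the summary in \cite[\S\,8.2]{Aff}.
\begin{enumerate}[(L1)]
\item $\tC_w$ is a tensor category of finite length, graded by the root lattice. The functor $\Qt_w$ is exact and monoidal, it preserves weights, and each $\Qt_w(C_\La)$ is invertible.
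\item For $C=C_\La$, there are morphisms $R_C(X)\colon C\circ X\to X\circ C$, natural in $X\in R\gmod$, such that $R_C(X\circ Y)=(1\circ R_C(Y))(R_C(X)\circ1)$. The morphism $R_C(C)$ is a non-zero scalar, and each $\Qt_w(R_C(X))$ is an isomorphism.
\item For any morphism $f\colon Z\to\Qt_w(M)$, there exists $C=C_\La$ such that $f\otimes\Qt_w(C)$ is the image under $\Qt_w$ of a morphism $N\to M\circ C$ in $R\gmod$, up to an isomorphism of the source.
\item A simple module is not annihilated by $\Qt_w$ if its class in $B(\infty)$ belongs to the Demazure crystal $B_w(\infty)$.
\end{enumerate}
Property (L3) restates the definition of objects and morphisms in the localization.

The next proposition is \cite[Corollary 8.2]{Aff} when $M$ belongs to the subcategory $\mathscr{C}_w$, on which $R_C$ is invertible. We need it for all $M$.

\begin{prop}\label{prop:sub}
Let $M\in R\gmod$. Any subobject of $\Qt_w(M)$ is equal to $\Qt_w(K)$ for some submodule $K\subset M$.
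\end{prop}

\begin{proof}
Let $Z\subset\Qt_w(M)$. By (L3) and the exactness of $\Qt_w$, there exist $C=C_\La$ and $X'\subset M\circ C$ such that $\Qt_w(X')=Z\otimes\Qt_w(C)$. Set
\[
Y=R_C(M)^{-1}(X')\subset C\circ M,\qquad X=R_C(M)(Y)\subset M\circ C .
\]
Since $\Qt_w$ is exact and inverts $R_C(M)$, we have $\Qt_w(X)=Z\otimes\Qt_w(C)$.

By (L2), the morphism $R_C(C\circ M)$ is a non-zero multiple of $1\circ R_C(M)$. By naturality it sends $C\circ Y$ into $Y\circ C$. Hence $C\circ X\subset Y\circ C$. By (Q2), there exists $K\subset M$ such that
\[X\subset K\circ C\quad\text{and}\quad C\circ K\subset Y.\]
The first inclusion gives $Z\subset\Qt_w(K)$. The second shows that the image of $R_C(K)$ lies in $X$. Since $\Qt_w(R_C(K))$ is an isomorphism, we obtain $\Qt_w(K)\subset Z$.
\end{proof}

\begin{coro}\label{cor:ff}
If $B_w(\infty)$ contains every element of $B(\infty)$ of weight $-\beta$, then $\Qt_w$ is fully faithful on $R(\beta)\gmod$.
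\end{coro}

\begin{proof}
By (L4), the exact functor $\Qt_w$ annihilates no non-zero object of $R(\beta)\gmod$. Hence it is faithful there and reflects isomorphisms. The graph of a morphism $f\colon\Qt_w(M)\to\Qt_w(N)$ is $\Qt_w(K)$ for some $K\subset M\oplus N$, by Proposition \ref{prop:sub}. The projection $K\to M$ is then an isomorphism, and $f$ is the image of $M\simeq K\to N$.
\end{proof}

\subsection{The limit of the localizations}
For a field extension $\K/\cor$, set $R_\K=\K\otimes_\cor R$.

\begin{thm}\label{th:B}
Let $R$ be a quiver Hecke algebra of arbitrary symmetrizable type. There exist a field extension $\K/\cor$, a Hopfian tensor category $\sht$ over $\K$, and an exact fully faithful monoidal functor
\[R_\K\gmod\longrightarrow\sht\]
whose essential image is stable by taking subquotients. If $\cor$ is finite or $\cor=\mathbb{C}$, one can take $\K=\cor$.
\end{thm}

\begin{proof}
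The Weyl group is countable, and it is directed for the Bruhat order. Choose a cofinal sequence $w_1\le w_2\le\cdots$ of elements which involve every $i\in I$. The sets $B_{w_n}(\infty)$ increase and exhaust $B(\infty)$. Hence, for each $\beta$, Corollary \ref{cor:ff} applies to $w_n$ for $n\gg0$.

Fix a non-principal ultrafilter $\mathcal{U}$ on $\Z_{>0}$, and let $\K$ be the corresponding ultrapower of $\cor$. Let $\sht$ be the ultraproduct of the categories $\tC_{w_n}$. Its objects are the sequences $(X_n)$ with $X_n\in\tC_{w_n}$. Its morphisms are the sequences of morphisms, two of them being identified if they agree on a set in $\mathcal{U}$. Kernels, cokernels, tensor products and duals are formed termwise. A morphism is zero, monic or epic if and only if its terms are so on a set in $\mathcal{U}$. Hence $\sht$ is a Hopfian tensor category with $\End(\one)=\K$.

A graded $R(\beta)$-module with a given graded character is a finite collection of matrices subject to finitely many polynomial equations. Therefore $R_\K\gmod$ is equivalent to the full subcategory of the ultrapower of $R\gmod$ consisting of the sequences $(M_n)$ whose graded character is constant on a set in $\mathcal{U}$. The equivalence is exact. It is monoidal because $R(\beta+\gamma)e(\beta,\gamma)$ is free of finite rank over $R(\beta)\otimes R(\gamma)$.

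The functor $(M_n)\mapsto(\Qt_{w_n}(M_n))$ is exact and monoidal, and it is fully faithful by Corollary \ref{cor:ff}. By Proposition \ref{prop:sub}, any subobject of $(\Qt_{w_n}(M_n))$ has the form $(\Qt_{w_n}(K_n))$ with $K_n\subset M_n$. The graded character of $K_n$ is bounded by that of $M_n$, and so it is constant on a set in $\mathcal{U}$. Hence the essential image is stable by taking subobjects, and therefore by taking subquotients.

If $\cor$ is finite, then $\K=\cor$. If $\cor=\mathbb{C}$, then $\K$ is algebraically closed and has the cardinality of the continuum. Thus $\K$ is isomorphic to $\mathbb{C}$ over the subfield generated by the finitely many coefficients of the $Q_{i,j}$. Such an isomorphism identifies $R_\K$ with $R$.
\end{proof}

\section{Bosonic functors and finite type}\label{sec:finite}

\subsection{Bosonic functors}
Let $\sht$ be a tensor category, and let $\F\colon R\gmod\to\sht$ be a right exact monoidal functor. As in \cite[\S\,7.2]{Aff}, we regard finitely generated graded $R$-modules as pro-objects of $R\gmod$. Then $\F$ extends to a right exact monoidal functor from these modules to $\mathrm{Pro}(\sht)$.

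In expressions which involve $\otimes$ or $\D$, we omit the letter $\F$. For a finitely generated module $X$ and a finite-dimensional module $Y$, set
\[
\rho_{X,Y}=(\Runi_{Y,X})^\flat\colon X\otimes\D Y\longrightarrow\D Y\otimes X .
\]
It is natural and multiplicative in both variables. When $X$ and $Y$ have height one, we denote by $z$ and $w$ the endomorphisms induced by $x_1$ on $X$ and on $\D Y$, respectively.

\begin{df}\label{df:bos}
The functor $\F$ is \emph{bosonic} if it satisfies the following conditions.
\begin{enumerate}[(a)]
\item For each $i\in I$, we have $\F(L(i))\not\simeq0$, and $z$ is a monomorphism on $\F(\hL_i)$.
\item For all $i,j\in I$ and $n\ge1$, there is a morphism $\sigma\colon\D L_{j,n}\otimes\hL_i\to\hL_i\otimes\D L_{j,n}$ whose two compositions with $\rho_{\hL_i,L_{j,n}}$ are $(z-w)^{\delta_{ij}}$.
\end{enumerate}
\end{df}

We assume neither that $\F$ is exact nor that it is faithful. The definition is a form of \eqref{eq:boson} which makes sense in any tensor category, as the following lemma shows.

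\begin{lem}\label{lem:datum}
Let $\{(\hK_i,z_i)\}_{i\in I}$ be a duality datum in a rigid category, in the sense of {\rm\cite[\S\,7.4]{Aff}}. If $K_i=\hK_i/z_i\hK_i$ satisfies $\de(K_i,\D K_j)=\delta_{ij}\deg(z_i)/2$ for all $i,j$, then the associated Schur--Weyl duality functor is bosonic.
\end{lem}

\begin{proof}
Condition (a) holds by definition. The functor sends $\Runi_{\hL_j,\hL_i}$ to the renormalized R-matrix, which generates the $\cor[z,w]$-module of $\cor[z,w]$-linear morphisms $\hK_j\otimes\hK_i\to\hK_i\otimes\hK_j$. Taking mates with respect to the dual affinization $\D_{\mathrm{aff}}\hK_j$ is bijective and $\cor[z,w]$-linear. Hence the mate $\rho$ is the renormalized R-matrix between $\hK_i$ and $\D_{\mathrm{aff}}\hK_j$. Its compositions with the opposite renormalized R-matrix are given by a non-zero polynomial $g(z,w)$ of degree $2\de(K_i,\D K_j)$.

For $i\ne j$, the polynomial $g$ is a constant. For $i=j$ it is a linear form, and \eqref{eq:Runi} shows that $\rho$ reduces to $\coev\circ\ev$ modulo $z-w$. If $g$ were not proportional to $z-w$, this reduction would be a monomorphism. Then $\ev$ would be an isomorphism, and $\de(K_i,\D K_i)$ would vanish. Hence $g$ is proportional to $z-w$. We obtain (b) by reducing modulo $w^n$.
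\end{proof}

\subsection{Sideways crossings}
\emph{In this subsection we assume that $\F$ is bosonic.} A \emph{projective word} is a convolution product of modules $\hL_i$, and a \emph{finite word} is a convolution product of modules $L_{i,n}$.

\begin{lem}\label{lem:sigma}
The morphisms $\sigma$ of Definition \ref{df:bos} extend to natural morphisms $\sigma_{X,Y}\colon\D Y\otimes X\to X\otimes\D Y$ which satisfy
\begin{equation}\label{eq:mult}
\sigma_{X\circ X',Y}=(1\otimes\sigma_{X',Y})(\sigma_{X,Y}\otimes1),\qquad
\sigma_{X,Y\circ Y'}=(\sigma_{X,Y'}\otimes1)(1\otimes\sigma_{X,Y}).
\end{equation}
\end{lem}

\begin{proof}
The element
\[
\Delta=\sum_{\nu\in I^\beta,\ \mu\in I^\gamma}\ \Bigl(\prod_{\nu_a=\mu_b}(x_a\otimes1-1\otimes x_b)\Bigr)\,e(\nu)\otimes e(\mu)
\]
belongs to the tensor product of the centers of $R(\beta)$ and $R(\gamma)$. Hence it acts naturally on $X\otimes\D Y$ and on $\D Y\otimes X$.

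Let $X$ be a projective word and $Y$ a finite word. Then $\Delta$ is a product of factors $z_a-w_b$, where $z_a$ is a monomorphism and $w_b$ is nilpotent. Each factor divides a power of $z_a$, so that $\Delta$ is a monomorphism. Suppose that $\sigma\rho=\Delta$ and $\rho\sigma=\Delta$. Then $\rho$ is a monomorphism, and $\sigma$ is unique. Moreover $\sigma$ is natural, because $\rho$ and $\Delta$ are natural.

In particular, the morphisms in Definition \ref{df:bos}\,(b) commute with $z$ and $w$. Composing them as in \eqref{eq:mult}, we obtain such a morphism $\sigma_{X,Y}$ for all projective words $X$ and all finite words $Y$.

Any $Y\in R\gmod$ is a cokernel of a morphism between direct sums of finite words, and $\D\F(Y)$ is the kernel of the dual morphism. Hence $\sigma$ restricts to $\D Y\otimes X$. The restriction is again unique and natural, since $\rho_{X,Y}$ is a monomorphism. Finally, any finitely generated $X$ has a presentation by direct sums of projective words, and $\sigma$ descends to the cokernel. The relations \eqref{eq:mult} pass to these subobjects and quotients.
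\end{proof}

For a homomorphism $f\colon Y\circ X\to X'\circ Y'$ with $Y$ and $Y'$ finite-dimensional, set
\[
\ell(f)=f^\flat\,\sigma_{X,Y'}\colon\D Y'\otimes X\longrightarrow\D Y\otimes X'.
\]
This construction is linear in $f$ and natural in $X,X',Y,Y'$. We shall see that it extracts the top layer of $f$ in the Mackey filtration.

\begin{lem}\label{lem:curl}\hfill
\begin{enumerate}[\rm(i)]
\item Let $L=L_{i,n}$ and $g\colon Y\circ X\to X'\circ Y'$. Then $\ell$ vanishes on
\[g\circ\id_L\colon Y\circ(X\circ L)\to X'\circ(Y'\circ L).\]
\item For any simple module $M$ of non-zero weight, we have $\sigma_{M,M}\,\coev_M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:curl}
\ev_L\,\sigma_{L,L}=0\quad\text{and}\quad\sigma_{L,L}\,\coev_L=0 .
\end{equation}
Set $h(s,t)=\sum_{a+b=n-1}s^at^b$. Since $(s-t)h(s,t)=s^n-t^n$, formula \eqref{eq:Runi} gives $h(z_1,z_2)\Runi_{L,L}=h(z_1,z_2)$. Taking mates, we obtain
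\[
h(z,w)\,\rho_{L,L}=\sum_{a+b=n-1}(z^a\,\coev_L)(\ev_L\,w^b).
\]
The right side has the form $uv$ with $v\colon L\otimes\D L\to\one^{\oplus n}$ and $u\colon\one^{\oplus n}\to\D L\otimes L$. On $\F(L)$ we have $z^n=0$ and $z^{n-1}\ne0$. Hence $1,z,\ldots,z^{n-1}$ are linearly independent over $\End(\one)$. As $\one$ is simple, $u$ is a monomorphism and $v$ is an epimorphism. Both compositions of $uv$ with $\sigma_{L,L}$ are $z^n-w^n=0$. Therefore $v\,\sigma_{L,L}=0$ and $\sigma_{L,L}\,u=0$, which gives \eqref{eq:curl}.

(i) The mate of $g\circ\id_L$ is $g^\flat(1\otimes\ev_L\otimes1)$. By \eqref{eq:mult}, the last factor applied in $\sigma_{X\circ L,\,Y'\circ L}$ is $1\otimes\sigma_{L,L}\otimes1$. Now use \eqref{eq:curl}.

(ii) Take an epimorphism $\pi\colon P\to M$ from a finite word $P=L\circ P'$. We have $\coev_P=(1\otimes\coev_L\otimes1)\coev_{P'}$, and the first factor applied in $\sigma_{P,P}$ is $1\otimes\sigma_{L,L}\otimes1$. Thus $\sigma_{P,P}\,\coev_P=0$. By naturality,
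\[
(1\otimes\D\pi)\,\sigma_{M,M}\,\coev_M=(\pi\otimes1)\,\sigma_{P,P}\,\coev_P=0 .
\]
The assertion follows since $\D\pi$ is a monomorphism.
\end{proof}

A homomorphism from a projective word to a finite-dimensional module factors through a finite word whose indices $n$ are sufficiently large. Hence a composition of homomorphisms between projective words induces a composition of homomorphisms between finite words, if the indices are chosen successively from the target to the source. We denote by $p$ any of the projections between these truncations.

\begin{lem}\label{lem:tau}
Let $t\colon Y\circ X\to X'\circ Y'$ be a homomorphism of finite words induced in this way by the right multiplication by $\tau_{d_0}$. Then $\ell(t)=\D p\otimes p$.
\end{lem}

\begin{proof}
Assume first that each word has one letter, so that $t$ is induced by $\tau$. By naturality we may replace $X$ with $\hL_i$. If the two letters differ, then $\tau=\Runi$, and the assertion is the relation $\rho\sigma=\id$.

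If the letters agree, we have $t\colon L_{i,N}\circ\hL_i\to L_{i,m}\circ L_{i,n}$. Let $e$ be the morphism with the same source and target induced by the identity of $\hL_i\circ\hL_i$. Then $\ell(e)=0$ by Lemma \ref{lem:curl}\,(i). The nil-Hecke relation $tz_1-z_2t=\pm e$ now shows that $\ell(t)$ commutes with $w$. Hence the image of $\ell(t)$ lies in $\Ker(w^n)=\D L_{i,n}\otimes L_{i,m}$. These morphisms are compatible as $m$ varies, and they define an endomorphism $t'$ of $\D L_{i,n}\otimes\hL_i$. Applying $\ell$ to \eqref{eq:Runi}, we get $z-w=(z-w)t'$. Since $z-w$ is a monomorphism, we conclude that $t'=\id$.

In general, $t$ is a composition of elementary crossings, one for each pair consisting of a letter of $X$ and a letter of $Y$. Its mate is the composition of their mates. By \eqref{eq:mult}, the morphism $\sigma_{X,Y'}$ is the composition of the corresponding elementary morphisms $\sigma$ in the opposite order. By the case just treated, the two middle factors of $t^\flat\sigma_{X,Y'}$ compose to $\D p\otimes p$. This can be moved past the remaining factors $\sigma$ by naturality. Repeating the argument cancels all the factors.
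\end{proof}

\begin{prop}\label{prop:key}
Let $X$ and $Y$ be simple modules, and let $f\colon Y\circ X\to X\circ Y$ be a full crossing. Then $\ell(f)=\id_{\D Y\otimes X}$.
\end{prop}

\begin{proof}
Choose non-zero homogeneous vectors $u\in e(\nu)X$ and $v\in e(\mu)Y$. They define epimorphisms $\pi_X\colon P\to X$ and $\pi_Y\colon P'\to Y$ from finite words with large indices. The homomorphism $f(\pi_Y\circ\pi_X)$ sends the generator of $P'\circ P$ to
\[
f(v\boxtimes u)=\tau_{d_0}(u\boxtimes v)+\sum_s(a_s\otimes b_s)\,\tau_{d_{k_s}}(u_s\boxtimes v_s),\qquad k_s\ge1 .
\]
Here $a_s\otimes b_s\in R(\gamma)\otimes R(\beta)$, and we may take each $u_s$ and each $v_s$ in the image of a single idempotent $e(\,\cdot\,)$. If the indices are large enough, each term defines a homomorphism $P'\circ P\to X\circ Y$.

The first of these is the morphism $t$ of Lemma \ref{lem:tau}, followed by the convolution product of the homomorphisms defined by $u$ and $v$. Hence its image under $\ell$ is $\D\pi_Y\otimes\pi_X$.

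The term indexed by $s$ is the composition of three homomorphisms. The first and the last are convolution products, given by $a_s,b_s$ and by $u_s,v_s$, respectively. The middle one is induced by $\tau_{d_{k_s}}$, which fixes the last strand. Hence $\ell$ vanishes on this term, by naturality and Lemma \ref{lem:curl}\,(i).

Thus $(\D\pi_Y\otimes1)\,\ell(f)\,(1\otimes\pi_X)=\D\pi_Y\otimes\pi_X$. Since $\F$ is right exact, $\pi_X$ gives an epimorphism and $\D\pi_Y$ a monomorphism. The assertion follows.
\end{proof}

\begin{coro}\label{cor:nonzero}
Let $M$ be a simple module.
\begin{enumerate}[\rm(i)]
\item We have $\F(M)\not\simeq0$.
\item If $M$ has non-zero weight, then there is no full crossing $M\circ M\to M\circ M$.
\end{enumerate}
\end{coro}

\begin{proof}
(i) We use induction on the height, the case of height zero being clear. Choose $i$ with $a=\eps_i(M)>0$. Set $Y=L(i)^{\circ a}$, and let $M_0$ be as in \eqref{eq:crystal}. Since $\W(M_0)\cap\W^*(Y)=\{0\}$, there is a full crossing $f\colon Y\circ M_0\to M_0\circ Y$. Its image is $M$ by \eqref{eq:crystal}. By Proposition \ref{prop:key}, $\ell(f)$ is the identity of $\D Y\otimes M_0$, and this object is non-zero by the induction hypothesis. Hence $\F(f)\ne0$. As $\F(f)$ factors through $\F(M)$, we obtain (i).

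(ii) If $f$ were a full crossing, Proposition \ref{prop:key} and Lemma \ref{lem:curl}\,(ii) would give
\[
\coev_M=\ell(f)\,\coev_M=f^\flat\,\sigma_{M,M}\,\coev_M=0 .
\]
This contradicts (i).
\end{proof}

\subsection{Imaginary cuspidal modules}
In this subsection we keep track of the gradings. Our convention is $(qM)_k=M_{k-1}$.

\begin{lem}\label{lem:split}
Let $N$ be a simple graded module over $R(\beta_1)\otimes\cdots\otimes R(\beta_r)$, where each $\beta_k$ is non-zero. For $d\ge0$, any exact sequence $0\to N\to E\to q^dN\to0$ splits.
\end{lem}

\begin{proof}
Assume first that each $\beta_k$ is a multiple of a simple root. Then the algebra is a graded matrix algebra over a polynomial ring with generators of positive degree. By Morita equivalence we may assume that $N=\cor$ is concentrated in degree $0$. A lift to $E$ of the generator of $q^dN$ has degree $d\ge0$. Hence it is annihilated by all elements of positive degree, and the sequence splits.

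In general we fix the total height and use descending induction on $r$. Assume, say, that $\beta_1$ is not a multiple of a simple root. Write $N=N_1\boxtimes\cdots\boxtimes N_r$, and choose $i$ with $a=\eps_i(N_1)>0$. Restrict the first factor to $R(a\al_i)\otimes R(\beta_1-a\al_i)$. By \eqref{eq:crystal}, the restriction $N'$ of $N$ is simple, and the induced module $\operatorname{Ind}N'$ has exactly one composition factor which is a shift of $N$.

The restricted sequence splits by the induction hypothesis. By adjunction we get a morphism $q^d\operatorname{Ind}N'\to E$ whose image surjects onto $q^dN$. This image cannot contain both composition factors of $E$, and so it splits the sequence.
\end{proof}

\begin{prop}\label{prop:imag}
If the Cartan matrix is not of finite type, then there exist a simple module $M$ of non-zero weight and a full crossing $M\circ M\to M\circ M$.
\end{prop}

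\begin{proof}
There is a positive imaginary root $\beta$. It satisfies $(\beta,\beta)\le0$, and we may take it indivisible in the root lattice (\cite[\S\S\,5.2, 5.5, 5.6]{Kac}). Choose a real linear form $\theta$ whose kernel in the root lattice is $\Z\beta$.

By \cite[\S\,2]{TW}, the simple $R(\beta)$-modules $M$ with $\theta\le0$ on $\W(M)$ are counted by the decompositions of $\beta$ into positive roots annihilated by $\theta$, where roots are taken with their multiplicities. Since $\beta$ is a root, such a module $M$ exists. If $\gamma\in\W(M)\cap\W^*(M)$, then $\theta(\gamma)\le0$ and $\theta(\beta-\gamma)\le0$. Hence $\theta(\gamma)=0$ and $\gamma\in\{0,\beta\}$.

Therefore the Mackey filtration has only two layers:
\[
0\longrightarrow M\boxtimes M\longrightarrow e(\beta,\beta)(M\circ M)\longrightarrow q^{-(\beta,\beta)}M\boxtimes M\longrightarrow0 .
\]
This sequence splits by Lemma \ref{lem:split}, and a splitting is a full crossing.
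\end{proof}

\subsection{Characterization of finite type}

\begin{thm}\label{th:C}
Let $R$ be a quiver Hecke algebra with arbitrary parameters over an arbitrary field. The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item There is a bosonic functor from $R\gmod$ to some tensor category.
\item The Cartan matrix of $R$ is of finite type.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (a) implies (b) by Corollary \ref{cor:nonzero}\,(ii) and Proposition \ref{prop:imag}.

The converse is a computation with known properties of $\tC_{w_0}$; compare \cite[\S\,10.2]{Aff} and the root objects of \cite{KN}. Bosonic functors can be restricted to subdiagrams, so we may assume that the Dynkin diagram has no component of type $A_1$. The objects $\Qt_{w_0}(\hL_i)$ are affinizations by \cite[Lemma 8.8]{Aff}, and they form a duality datum whose functor is $\Qt_{w_0}$. By Lemma \ref{lem:datum}, it is enough to check \eqref{eq:boson}.

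Fix $j\in I$. Set $\La=-w_0\La_j$, $\mu=s_jw_0\La=\al_j-\La_j$ and $X=\mathsf{M}(\mu,\La)$. There is an epimorphism from $L(j)\circ X$ onto the central invertible object $C=\mathsf{M}(w_0\La,\La)$. Hence $\D L(j)\simeq X\circ C^{-1}$.

We have $\eps_i(X)=\max(0,-\langle h_i,\mu\rangle)$. Since $\La$ is fundamental and $\mu\ne\La$, we also have $\eps_i^*(X)=\langle h_i,\La\rangle$. Now \cite[Corollary 3.8]{Str} gives
\begin{align*}
\de\bigl(L(i),\D L(j)\bigr)
&=\tfrac12(\al_i,\al_i)\bigl(\eps_i(X)+\eps_i^*(X)+\langle h_i,\mu-\La\rangle\bigr)\\
&=\tfrac12(\al_i,\al_i)\max(0,\langle h_i,\mu\rangle)
=\tfrac12(\al_i,\al_i)\,\delta_{ij}.\qedhere
\end{align*}
\end{proof}

\begin{coro}\label{cor:last}
In a rigid category, any duality datum which satisfies \eqref{eq:boson} has a Cartan matrix of finite type.
\end{coro}

\begin{proof}
Combine Lemma \ref{lem:datum} and Theorem \ref{th:C}. The grading on $R$ used in \cite[\S\,7.4]{Aff} is a twist of the usual one. This changes only the grading shifts, and it does not affect the existence of a full crossing.
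\end{proof}

\begin{remark}
A strong duality datum is also required to satisfy $\de(K_i,\D^kK_j)=0$ for $|k|\ge2$. We have not used this condition. Thus in infinite type the obstruction already appears in the relations between two consecutive copies of the quantum unipotent coordinate ring inside the bosonic extension. By Theorem \ref{th:B}, duals can still be adjoined to $R\gmod$ in that case, but they never satisfy the conditions of Definition \ref{df:bos}.
\end{remark}

\end{document}
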